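# The shift orbits of arbitrary Kronecker modules.

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 16G20, 16G70, 15A22. *Keywords:* Kronecker module, regular tree, ordered group.

**Abstract.** Let $k$ be a field and $n\ge 3$. Ringel has described how the radius of a regular graded $n$-Kronecker module changes under the shift functor $\sigma$, and he has asked for a similar invariant of modules without a grading. We extend the radius, as well as the division into sink, flow and source modules, to all regular indecomposable Kronecker modules. His description of the radii and types along shift orbits and in Auslander-Reiten components then holds without the grading hypothesis. The tool is a degeneration by means of filtrations indexed by an ordered free group. Every indecomposable module has an indecomposable graded limit, and every regular component has a graded component as a limit, module by module.

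## 1. Introduction.

Let $k$ be an arbitrary field and $n\ge 3$. A *module* $M$ consists of finite-dimensional vector spaces $M_1,M_0$ and linear maps $x_1,\dots,x_n\colon M_1\to M_0$. Its *shift* $\sigma M$ consists of the kernel $M_2$ of $(x_1,\dots,x_n)\colon M_1^n\to M_0$, the space $M_1$, and the $n$ projections. Dually, a cokernel defines $\sigma^{-1}$. A module is *regular* if none of its indecomposable summands is annihilated by a positive or negative power of $\sigma$. On regular modules, $\sigma$ is an exact self-equivalence and $\sigma^2$ is the Auslander-Reiten translation $\tau$.

The regular Auslander-Reiten components have the form $\mathbb Z\mathbb A_\infty$, see [R1]. For a quasi-simple module $S$, we denote by $S[l]$ the indecomposable module with quasi-top $S$ and quasi-length $l$.

Let $G$ be the free group on $\alpha_1,\dots,\alpha_n$. A *grading* of $M$ is a pair of decompositions $M_v=\bigoplus_{g\in G}M_{v,g}$ with $x_i(M_{1,g})\subseteq M_{0,g\alpha_i}$. Replacing every degree $g$ by $\gamma g$ gives a *translate*. Homomorphisms are not required to respect gradings.

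An indecomposable graded module is a representation of a copy of the $n$-regular tree with bipartite orientation. If the longest paths in its support have length $d$, its *radius* is $\lfloor d/2\rfloor$. It is a *sink module* if these paths join two sinks, a *source module* if they join two sources, and a *flow module* if $d$ is odd. We call this alternative its *type*.

Ringel [R3] has determined the radii and types in the shift orbit of a regular graded module. In Question 1 of [R3], he asks for an invariant of ungraded modules with the growth behaviour of the radius. We are going to extend the radius itself.

An *ordering* is a total order on $G$ which is invariant under left and right multiplication. Orderings exist, see [N]. Given a module $M$, choose an ordering and vector space decompositions $M_v=\bigoplus_g M_{v,g}$ such that
$$x_i(M_{1,g})\subseteq\bigoplus_{h\le g\alpha_i}M_{0,h}.$$
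If we keep only the components $M_{1,g}\to M_{0,g\alpha_i}$, we obtain a graded module. The graded modules which arise in this way will be called the *limits* of $M$.

**Theorem 1.** *Let $M$ be an indecomposable module.*

(a) *$M$ has an indecomposable limit.*

(b) *If $M$ is graded, then any limit $N$ of $M$ satisfies $\dim\operatorname{End}N\ge\dim\operatorname{End}M$, with equality only if $N$ is isomorphic, as a graded module, to a translate of $M$.*

**Theorem 2.** *Let $M$ be a quasi-simple module.*

(a) *$M$ has a quasi-simple limit.*

(b) *If $N$ is a quasi-simple limit of $M$, then $\sigma^tN[l]$ is a limit of $\sigma^tM[l]$ for all $t\in\mathbb Z$ and $l\ge1$.*

Let $M$ be quasi-simple. Among its quasi-simple limits, for all orderings, take those whose endomorphism ring has least dimension. We call them the *initial modules* of $M$. The initial modules of $M[l]$ are, by definition, the modules $N[l]$ with $N$ an initial module of $M$. By Theorem 2, every regular indecomposable module has initial modules, and they are indecomposable limits of it.

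**Definition.** Let $M$ be regular and indecomposable. Its *radius* $r(M)$ is the largest radius of an initial module of $M$. We call $M$ a *sink module* if all its initial modules of radius $r(M)$ are sink modules, a *source module* if all of them are source modules, and a *flow module* otherwise.

These are the radius and type of the smallest ball of the tree into which the supports of all initial modules can be embedded. By Theorem 1(b), a graded module is its own unique initial module, up to translation. Thus, for graded modules, we recover Ringel's notions.

**Theorem 3.** *Let $M$ be any regular indecomposable module. Among the sink modules in its shift orbit there is exactly one, say $L$, of least radius. This radius $r_0$ is positive, and there is an integer $b$ with $0\le b\le r_0$ such that $\sigma^iL$ is*

(1) *a sink module of radius $r_0-i$, for $i\le0$;*

(2) *a flow module of radius $r_0-1$, for $1\le i\le b$;*

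(3) *a source module of radius $r_0+i-b-1$, for $i>b$.*

We write $r_0(M)=r_0$ and $b(M)=b$. The *index* $\iota(M)$ is defined by $M\cong\sigma^{\iota(M)}L$. In particular, $r(\tau M)=r(M)+2$ as soon as $\iota(M)>b(M)$, which answers Ringel's question. By Theorem 2 of [R3], every pair $(r_0,b)$ permitted by Theorem 3 occurs.

**Theorem 4.** *If $M\to M'$ is an irreducible map between regular indecomposable modules, then $\iota(M')=\iota(M)-1$. On each regular component, $b$ is constant, and so is the difference between $r_0$ and the quasi-length. If the middle term of a regular Auslander-Reiten sequence has two indecomposable summands, then they have the same type and their radii differ by $2$.*

For graded modules, Theorems 3 and 4 are due to Ringel [R3], and our proofs use his results. The subsequent work of Liu [L1], [L2] on these invariants also concerns graded modules.

It was known that every positive root is the dimension vector of an indecomposable graded module ([R2]; see [FW] for general quivers). For stable modules, torus actions on moduli spaces have been used to pass to covering quivers by Weist [We] and by Kinser and Weist [KW]. Our filtrations replace the iteration of such torus actions, and they need no stability assumption. Lemma 3 adapts the change of lattices known from Thompson [T] and Ribet [Rb]. The proof of Theorem 1(b) adapts a counting argument of Bongartz [Bo].

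Section 2 contains preliminaries. Theorem 1 is proved in section 3, Theorem 2 in sections 4 and 5, and Theorems 3 and 4 in section 6. We refer to [ARS] for Auslander-Reiten theory.

## 2. Preliminaries.

**(2.1) Extensions.** We write $[X,Y]=\dim\operatorname{Hom}(X,Y)$. We write $E\preceq N$ if $[Y,E]\le[Y,N]$ and $[E,Y]\le[N,Y]$ for all modules $Y$.

Let $0\to B\to E\to A\to0$ be exact. Then $[Y,A\oplus B]-[Y,E]$ is the rank of the connecting map $\operatorname{Hom}(Y,A)\to\operatorname{Ext}^1(Y,B)$. Together with the dual statement, this gives $E\preceq A\oplus B$. If the sequence does not split, then
$$[A,E]<[A,A\oplus B],\qquad\text{and hence}\qquad [E,E]<[A\oplus B,A\oplus B].$$

The structure maps of every module will be denoted by $x_i$. Let $C^0(X,Y)$ be the space of pairs of linear maps $f_v\colon X_v\to Y_v$. Let $C^1(X,Y)$ be the space of *cochains*, that is, of $n$-tuples of linear maps $X_1\to Y_0$. The map
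$$\partial\colon C^0(X,Y)\to C^1(X,Y),\qquad \partial f=(x_if_1-f_0x_i)_i,$$
has kernel $\operatorname{Hom}(X,Y)$ and cokernel $\operatorname{Ext}^1(X,Y)$.

**(2.2) The Auslander-Reiten formula.** We need it in explicit form. Let $Z$ be regular, and let $Z_{t+1},Z_t$ be the spaces of $\sigma^tZ$. The sequences $0\to Z_{t+2}\to Z_{t+1}^n\to Z_t\to0$ are exact. For $c\in C^1(X,\tau Z)$, put
$$s(c)=\sum_i x_ic_i\colon X_1\to Z_1.$$
*Sending $c$ to the functional $f\mapsto\operatorname{tr}(f_1s(c))$ identifies $\operatorname{Ext}^1(X,\tau Z)$ with the dual of $\operatorname{Hom}(Z,X)$, naturally in $X$ and $Z$.*

Indeed, by the sequence for $t=1$, the map $s$ is onto and its kernel consists of the cochains $\partial(h_1,0)$. The cochains $\partial(0,h_0)$ are sent to the maps $-\sum x_ih_0x_i$. A linear map $f_1\colon Z_1\to X_1$ is orthogonal to all of these if and only if $\sum x_if_1x_i\colon Z_2\to X_0$ vanishes. By the sequence for $t=0$, this means that $f_1$ extends, uniquely, to a homomorphism.

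The extension given by a functional $\phi$ will be written
$$0\to\tau Z\to E(\phi)\to X\to0.$$
By naturality, $f\colon Y\to X$ factors through $E(\phi)\to X$ if and only if $\phi(fh)=0$ for all $h\colon Z\to Y$. Also, $E(\phi(-\circ w))\cong E(\phi)$ for every automorphism $w$ of $Z$.

**(2.3) Regular components.** An indecomposable module $M$ is regular if and only if $(\dim M_1)^2+(\dim M_0)^2<n\dim M_1\dim M_0$. In particular, an indecomposable limit of a regular module is regular.

Let $S$ be quasi-simple and $\Sigma_l=\bigoplus_{i=0}^{l-1}\tau^iS$. The number $e=\dim(\operatorname{End}Y/\operatorname{rad}\operatorname{End}Y)$ is the same for all $Y$ in the component of $S$. Add up the Auslander-Reiten sequences ending in the modules $\tau^iS[j]$ with $i\ge0$ and $i+j\le l-1$. For $Y$ indecomposable, this yields
$$[Y,\Sigma_l]-[Y,S[l]]=\begin{cases}e&\text{if }Y\cong\tau^iS[j]\text{ with }i\ge0,\ i+j\le l-1,\\0&\text{otherwise,}\end{cases}\tag{I}$$
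$$[\Sigma_l,Y]-[S[l],Y]=\begin{cases}e&\text{if }Y\cong\tau^iS[j]\text{ with }i\ge1,\ i+j\le l,\\0&\text{otherwise.}\end{cases}\tag{II}$$

There is a canonical exact sequence $0\to\tau S[l-1]\to S[l]\xrightarrow{p}S\to0$, where $S[0]=0$. By (I), its connecting map on $\operatorname{Hom}(Y,S)$ has rank $e$ for $Y=S[j]$ with $j<l$, and rank $0$ for all other indecomposable $Y$.

**Lemma 1.** (a) *Every map $S[l]\to S$ has the form $pu$ with $u\in\operatorname{End}S[l]$, and it is surjective if and only if $u$ is invertible. Thus the non-surjective maps form a subspace $J$ of codimension $e$.*

(b) *Let $\phi\ne0$ be a functional on $\operatorname{Hom}(S[l],S)$. If $\phi(J)=0$, then $E(\phi)\cong S[l+1]$. Otherwise, $[S[l],E(\phi)]<[S[l],\Sigma_{l+1}]-e$.*

Proof. (a) Every map factors through $p$, since the connecting map vanishes for $Y=S[l]$. Suppose that $u$ is nilpotent and $pu$ is surjective. Then $S[l]=\operatorname{Im}u+\ker p$, and iteration gives $S[l]=\sum_iu^i(\ker p)$. Thus $l\ge2$, and the factor module $U=S[l-1]$ is generated by $\tau U$. Applying $\tau^{-1}$ repeatedly, we see that $\tau^{-m}U$ is generated by $U$ for all $m\ge0$.

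However, $\operatorname{Hom}(\tau^mU,U)=0$ for $U$ regular and $m$ large, by Kerner [K, Lemma 1.1]; this assertion is unaffected by extending the field. We have reached a contradiction.

(b) By (a), $J$ is the unique maximal $\operatorname{End}S[l]$-submodule of $\operatorname{Hom}(S[l],S)$. By (2.2), the kernel of the connecting map on $\operatorname{Hom}(S[l],S)$ is the largest submodule contained in $\ker\phi$. So this map has rank $e$ if $\phi(J)=0$, and larger rank otherwise. Since $\tau S[l]\oplus S\preceq\Sigma_{l+1}$, the last assertion follows.

It also follows that the functional of the canonical sequence with middle term $S[l+1]$ vanishes on $J$. The non-zero functionals vanishing on $J$ are permuted transitively by $\operatorname{Aut}S[l]$, so all of them have this middle term. $\square$

**(2.4) Graded modules.** A linear map between graded spaces is *homogeneous of degree $\gamma$* if it sends degree $g$ to degree $\gamma g$. A cochain $c$ is homogeneous of degree $\gamma$ if each $c_i$ sends degree $g$ to degree $\gamma g\alpha_i$. Degrees multiply under composition. For graded modules, the cochain $(x_i)$ has degree $1$, so that $\partial$ preserves degrees.

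We use the following facts from covering theory ([G, 3.5 and 3.6], see also [Bi, section 7]). A module which is indecomposable as a graded module is indecomposable, and its grading is unique up to isomorphism and translation. Forgetting the grading preserves Auslander-Reiten sequences. So if one module in a regular component can be graded, all of them can.

These facts hold over any field. Indeed, let $N$ be indecomposable as a graded module. Its homogeneous endomorphisms of degree $\ne1$ are nilpotent. By the Harada-Sai lemma, the non-invertible homogeneous endomorphisms span a nilpotent ideal. Hence $\operatorname{End}N$ is local, and its radical contains all components of degree $\ne1$. It follows that an isomorphism between two such modules has an invertible homogeneous component. For $N$ regular, (2.2) shows that the Auslander-Reiten sequence ending in $N$ is given by a cochain of degree $1$.

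Suppose that $S$ and $S[l]$ are graded. Since $J$ is a proper subspace, there is a homogeneous surjection $p'\colon S[l]\to S$. By Lemma 1(a), every homogeneous map $S[l]\to S$ is $p'u$ with $u$ homogeneous. Therefore:

(III) *All homogeneous surjections $S[l]\to S$ have the same degree.*

From [R3] (Theorems 1, 3, 4 and the end of section 7) we use the following. *Theorem 3 holds for graded modules, with radius and type defined by the support. If $N$ is graded and quasi-simple, then*
$$\iota(N[l])=\iota(N)+l-1,\qquad r_0(N[l])=r_0(N)+l-1,\qquad b(N[l])=b(N).\tag{IV}$$

**(2.5) Filtered modules.** Fix an ordering. A *filtered space* $U$ is a finite-dimensional graded space of which only the subspaces $U_{\le g}=\bigoplus_{h\le g}U_h$ are retained. Any grading which induces the filtration identifies $U$ with $\operatorname{gr}U=\bigoplus_gU_{\le g}/U_{<g}$.

The *degree* of a non-zero map or cochain $f$ is the largest degree of its non-zero homogeneous components, and this component is its *leading term*. The zero map is considered to have smaller degree than any other. Since the order is invariant on both sides, $\deg(ff')\le\deg f\cdot\deg f'$. We call $f$ *filtered* if $\deg f\le1$, and then $\operatorname{gr}f$ denotes its component of degree $1$.

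Subspaces and factor spaces inherit filtrations, and $\operatorname{gr}$ is exact for these. If $f\colon U\to W$ is filtered and $\operatorname{gr}f$ is surjective, then $f(U_{\le g})=W_{\le g}$ for all $g$, and $\operatorname{gr}\ker f=\ker\operatorname{gr}f$. Dually, if $\operatorname{gr}f$ is injective, then so is $f$, and $\operatorname{gr}\operatorname{coker}f=\operatorname{coker}\operatorname{gr}f$.

A module $M$ is *filtered* if its spaces are filtered and the cochain $(x_i)$ is filtered. The limits of $M$ are just the resulting graded modules $\operatorname{gr}M$.

**Lemma 2.** *Let $X,Y$ be filtered modules, for the same ordering.*

(a) $[X,Y]\le[\operatorname{gr}X,\operatorname{gr}Y]$.

(b) *Any extension of $X$ by $Y$ has a limit which is the direct sum of $\operatorname{gr}X$ and a translate of $\operatorname{gr}Y$. In particular, every module has a limit for every ordering.*

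(c) *If $\operatorname{gr}X$ is regular, then $X$ is regular, and $\sigma^t\operatorname{gr}X$ is a limit of $\sigma^tX$ for all $t\in\mathbb Z$. For even $t$, the same ordering can be used.*

Proof. (a) The leading term of a homomorphism is a homomorphism $\operatorname{gr}X\to\operatorname{gr}Y$. A subspace of $C^0(X,Y)$ has the same dimension as the span of its leading terms.

(b) Translate $Y$ so that the cochain defining the extension has degree $<1$. For the last assertion, note that $M$ is an extension of $(M_1,0)$ by $(0,M_0)$.

(c) In the $i$-th summand of $X_1^n$, multiply all degrees on the right by $\alpha_i$. Then $X_1^n\to X_0$ is filtered, and its associated graded map is surjective because $\operatorname{gr}X$ is regular. So it is surjective, and $\operatorname{gr}X_2=(\operatorname{gr}X)_2$. The $i$-th projection sends $X_{2,\le g}$ into $X_{1,\le g\alpha_i^{-1}}$.

Now apply to the degrees, and to the ordering, the involutive automorphism of $G$ which inverts every $\alpha_i$. This makes $\sigma X$ a filtered module with $\operatorname{gr}\sigma X=\sigma\operatorname{gr}X$. The argument for $\sigma^{-1}$ is dual. We iterate. The surjectivity and injectivity found at each step show that $X$ is regular. $\square$

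On graded modules, the shift just described is that of [R3], followed by an isomorphism of oriented trees.

## 3. Proof of Theorem 1.

**Lemma 3.** *Let $M$ be filtered, $A$ a graded submodule of $\operatorname{gr}M$, and $B=(\operatorname{gr}M)/A$. At least one of the following holds.*

(i) *$M$ has a submodule $A'$ with $\operatorname{gr}A'=A$.*

(ii) *For the same ordering, $M$ has a limit $E$ which admits a non-split exact sequence $0\to B\to E\to A\to0$.*

Proof. Identify $M$ with $A\oplus B$ as a pair of graded spaces. The cochain $(x_i)$ has four filtered blocks
$$a\in C^1(A,A),\quad b\in C^1(B,B),\quad c\in C^1(A,B),\quad d\in C^1(B,A),$$
and $\deg c<1$. Let $h\in C^0(A,B)$ have degree $<1$. Replacing the summand $A$ by the graph of $h$ changes neither the filtration nor $\operatorname{gr}M$. It changes $c$ into
$$c+bh-ha-hdh.$$
Only finitely many degrees occur in $C^1(A,B)$, so we may choose the decomposition with $\deg c$ minimal. If $c=0$, we have (i).

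Otherwise, let $\gamma=\deg c<1$ and let $c_\gamma$ be the leading term. Suppose that $c_\gamma=-\partial h$, with $\partial$ formed for the graded modules $A,B$. We may take $h$ homogeneous of degree $\gamma$. Since $\deg(hdh)\le\gamma^2<\gamma$, the substitution above lowers the degree of $c$, a contradiction. Thus $c_\gamma$ defines a non-split extension.

Translate $B$ by $\gamma^{-1}$. The blocks $a,b$ remain filtered, $c$ acquires degree $1$, and $d$ acquires degree at most $\gamma<1$. This is a new filtration of $M$, and its limit is the extension given by $c_\gamma$. $\square$

**Proposition 1.** *If $M$ is indecomposable and $N$ is a limit of $M$, then $M$ has an indecomposable limit $E\preceq N$, for the same ordering.*

Proof. Among the limits $E\preceq N$ for this ordering, choose one with $[E,E]$ minimal. Suppose that $E=A\oplus B$ with non-zero graded modules $A,B$. By (2.1), alternative (ii) of Lemma 3 holds neither for $A$ nor for $B$. So there are submodules $A',B'$ of $M$ with $\operatorname{gr}A'=A$ and $\operatorname{gr}B'=B$.

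A non-zero vector in $A'\cap B'$ would have its leading term in $A\cap B$. Hence $A'\cap B'=0$, and by dimension $M=A'\oplus B'$, a contradiction. By (2.4), $E$ is indecomposable. $\square$

Together with Lemma 2(b), this proves Theorem 1(a).

Proof of Theorem 1(b). Any graded module $Y$ is filtered, with $\operatorname{gr}Y=Y$. By Lemma 2(a), we have $[M,Y]\le[N,Y]$ and $[Y,M]\le[Y,N]$ for all graded $Y$. Since $M$ and $N$ are both graded,
$$[M,M]\le[N,M]\le[N,N],\qquad [M,M]\le[M,N]\le[N,N].$$

Suppose that all these numbers are equal, say to $m$. A homogeneous basis of $\operatorname{Hom}(N,M)$ gives a map $f\colon N^m\to M$. Its kernel $K$ is graded, once we translate the copies of $N$ suitably. As $\operatorname{Hom}(N,f)$ is onto, $[N,K]=m^2-m$. Therefore $[M,K]\le m^2-m$, and the image of $\operatorname{Hom}(M,f)$ has dimension at least $m$.

So $f$ is a split epimorphism. Then $M$ is a direct summand of $N$, and by dimension $M\cong N$. Now use (2.4). $\square$

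## 4. Limits of extensions (Proof of Theorem 2(b)).

**Lemma 4.** *Let $X,Z$ be filtered, with $\operatorname{gr}Z$ regular. Let $\phi$ be a functional on $\operatorname{Hom}(Z,X)$. Let $\psi$ be a functional on $\operatorname{Hom}(\operatorname{gr}Z,\operatorname{gr}X)$ which vanishes in all degrees $\ne1$. Assume that*
$$\phi(f)=\psi(\operatorname{gr}f)\qquad\text{for all filtered homomorphisms }f\colon Z\to X.$$
*Then $E(\phi)$ has a filtration with $\operatorname{gr}E(\phi)\cong E(\psi)$ which induces the given filtration on the factor module $X$.*

Proof. Let $V$ be the filtered space of linear maps $Z_1\to X_1$. We regard $\operatorname{Hom}(Z,X)$ as a subspace of $V$. Its intersection with $V_{\le1}$ consists of the filtered homomorphisms, because $Z_1^n\to Z_0$ is surjective on each step of the filtration.

Extend the degree $1$ part of $\psi$ to a functional on $V_{\le1}/V_{<1}$, and consider it as a functional on $V_{\le1}$. By assumption, it agrees with $\phi$ on the intersection just described. So the two have a common extension to $V$. This extension has the form $\operatorname{tr}(-\circ s)$ with $s\colon X_1\to Z_1$. Since it vanishes on $V_{<1}$, the map $s$ is filtered. By construction, $\operatorname{gr}s$ represents $\psi$.

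The map $Z_2^n\to Z_1$ is also surjective on each step of the filtration. Thus $s=s(c)$ for a filtered cochain $c\in C^1(X,\tau Z)$. By (2.2), $c$ defines $E(\phi)$ and $\operatorname{gr}c$ defines $E(\psi)$. $\square$

Proof of Theorem 2(b). Let $\operatorname{gr}M=N$, with $M$ and $N$ quasi-simple. By Lemma 2(c), we may assume that $t=0$. We construct inductively a filtration on $Z=M[l]$ with $\operatorname{gr}Z\cong N[l]$, together with a filtered map $p\colon Z\to M$ such that $\operatorname{gr}p$ is surjective. For $l=1$, take the identity.

Given $Z$ and $p$, use Lemma 1(a) to choose a functional $\psi$ on $\operatorname{Hom}(\operatorname{gr}Z,N)$ which vanishes on the non-surjective maps, but not on $\operatorname{gr}p$. By (III), it vanishes in all degrees $\ne1$.

For filtered $f\colon Z\to M$, put $\phi(f)=\psi(\operatorname{gr}f)$. If $f$ is not surjective, neither is $\operatorname{gr}f$, and so $\phi(f)=0$. The non-surjective maps $Z\to M$ form a subspace. Hence $\phi$ extends to a functional on $\operatorname{Hom}(Z,M)$ which vanishes on this subspace, and $\phi(p)\ne0$.

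By Lemma 1(b), $E(\phi)\cong M[l+1]$ and $E(\psi)\cong N[l+1]$. Lemma 4 provides the filtration and the projection required for $l+1$. $\square$

## 5. Quasi-simple limits (Proof of Theorem 2(a)).

Let $M$ be quasi-simple. We fix an ordering, and all limits in this section refer to it. For a regular module $E$, put
$$\kappa(E)=\sum_{|j|\le\dim M}[\tau^jE,E].$$
Choose an indecomposable limit $N=\operatorname{gr}M$ with $\kappa(N)$ minimal, and write $N=S[l]$. We assume that $l\ge2$ and derive a contradiction.

Call a module *$m$-composed* if it has a chain of submodules whose factors are $S,\tau S,\dots,\tau^{m-1}S$, in some order. Such a module $E$ is regular and satisfies $E\preceq\Sigma_m$.

**Lemma 5.** *If $E$ is an $l$-composed limit of $M$, then $N\preceq E$.*

Proof. Write $\Sigma=\Sigma_l$. By Proposition 1, there is an indecomposable limit $F\preceq E\preceq\Sigma$. It is enough to show that $F\cong N$. Suppose not. For $Y=F$ and $Y=N$, put
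$$\delta_Y(m)=[\tau^mS,\Sigma]-[\tau^mS,Y]\ge0.$$
By (I), $\delta_N(m)=e$ for $0\le m\le l-2$, and $\delta_N(m)=0$ otherwise.

Apply (II) to $W=\tau^{-1}S[l+1]$. The exceptions in that formula are the modules $\tau^iS[j]$ with $i\ge0$ and $i+j\le l$. All $l$ summands of $\Sigma$ are among them. The module $F$ is not, because $\dim F=\dim N$ and $F\not\cong N$. Therefore
$$\sum_{m=-1}^{l-1}[\tau^mS,F]=[W,F]\le[W,\Sigma]=\sum_{m=-1}^{l-1}[\tau^mS,\Sigma]-le,$$
that is, $\sum_{m=-1}^{l-1}\delta_F(m)\ge le$.

Since $l\le\dim M$, each $m$ with $-1\le m\le l-1$ can be written in exactly $l$ ways as $i+j$ with $0\le i<l$ and $|j|\le\dim M$. Also, $F\preceq\Sigma$ gives $[\tau^jF,F]\le[\tau^j\Sigma,F]$, whereas (II) gives $[\tau^jN,N]=[\tau^j\Sigma,N]$. Summing over $j$, we obtain
$$\kappa(F)\le\kappa(\Sigma)-l^2e<\kappa(\Sigma)-l(l-1)e=\kappa(N).$$
This contradicts the choice of $N$. $\square$

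By (2.4), $N$ has a graded submodule $A\cong\tau S[l-1]$ with $N/A\cong S$. We apply Lemma 3 to it. In case (ii), we would get an $l$-composed limit $E$ with
$$[A,E]<[A,A\oplus S]\le[A,\Sigma_l]=[A,N],$$
where the equality follows from (I). This is excluded by Lemma 5. Thus there is an exact sequence
$$0\to A'\to M\to X\to0\tag{V}$$
with $\operatorname{gr}A'=A$ and $\operatorname{gr}X\cong S$. The filtered module $X$ will remain fixed.

Call a filtered module $U$ with $\operatorname{gr}U\cong S[m]$ *tight* if every $m$-composed limit $E$ of the module $U$ satisfies
$$[Y,E]\ge[Y,\Sigma_m]-e\qquad\text{for all regular indecomposable }Y.$$
By Lemma 5 and (I), $M$ is tight. We denote by $\operatorname{rad}^j$ the powers of the radical of the module category, with $\operatorname{rad}^0=\operatorname{Hom}$.

**Lemma 6.** *Let $U$ be tight, with $\operatorname{gr}U\cong S[m]$. Let $q\colon U\to X$ be a filtered homomorphism such that $\operatorname{gr}q$ is surjective. Then, for any module $Y$, every map in $\operatorname{rad}^{m-1}(Y,X)$ factors through $q$.*

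Proof. We use induction on $m$. For $m=1$, the map $q$ is an isomorphism. Let $m\ge2$. By Lemma 1(a), $\operatorname{gr}\ker q\cong\tau S[m-1]$. By Lemma 2(c), $\ker q\cong\tau Z$ for a filtered module $Z$ with $\operatorname{gr}Z\cong S[m-1]$. Thus $q$ is the projection of $E(\phi)$, for a functional $\phi$ on $\operatorname{Hom}(Z,X)$. If $\phi=0$, then $q$ splits and we are done. So let $\phi\ne0$.

(1) *$Z$ is tight.* Let $E$ be an $(m-1)$-composed limit of $Z$. By Lemma 2(b) and (c), $\tau E\oplus S$ is a limit of $U$, and it is $m$-composed. The inequality for this limit and the test module $\tau Y$ is the required inequality for $E$ and $Y$.

(2) *Let $\phi'\ne0$ be a functional on $\operatorname{Hom}(Z,X)$ with $E(\phi')\cong U$. If $f$ has least degree among the homomorphisms with $\phi'(f)\ne0$, then the leading term of $f$ is surjective.*

Translate $Z$ so that $\deg f=1$. Then $\phi'$ vanishes on the homomorphisms of degree $<1$. So there is a functional $\psi$ which, together with $\phi'$, satisfies the assumptions of Lemma 4. It follows that $E(\psi)$ is an $m$-composed limit of $U$. By tightness and Lemma 1(b), $\psi$ vanishes on the non-surjective maps. But $\psi(\operatorname{gr}f)=\phi'(f)\ne0$, and this proves (2).

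By (III), the least degree occurring in (2) does not depend on $\phi'$. We translate $Z$ so that it is $1$, and we denote by $H$ the space of filtered homomorphisms $Z\to X$. Then every $\phi'$ as in (2) is non-zero on $H$.

(3) *There is $p\in H$ such that $\operatorname{gr}p$ is surjective and $\phi(pu)=0$ for all $u\in\operatorname{rad}\operatorname{End}Z$.*

The restrictions to $H$ of the functionals $\phi(-\circ u)$, with $u\in\operatorname{rad}\operatorname{End}Z$, form a subspace $R$ of the dual of $H$. The restriction of $\phi$ does not belong to $R$. Otherwise, some $\phi'=\phi(-\circ(1-u))$ would vanish on $H$, although $1-u$ is invertible and hence $E(\phi')\cong U$. So there is $p\in H$ which is annihilated by $R$ and satisfies $\phi(p)\ne0$. By (2), $\operatorname{gr}p$ is surjective.

By (1) and (3), the induction hypothesis applies to $p\colon Z\to X$. Any map in $\operatorname{rad}^{m-1}(Z,X)$ is a composite $f'f''$ with $f''\in\operatorname{rad}(Z,Y')$ and $f'\in\operatorname{rad}^{m-2}(Y',X)$, for some module $Y'$. Since $f'$ factors through $p$, the composite has the form $pu$ with $u\in\operatorname{rad}\operatorname{End}Z$. Thus $\phi$ vanishes on $\operatorname{rad}^{m-1}(Z,X)$. The assertion now follows from (2.2). $\square$

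Proof of Theorem 2(a). We apply Lemma 6 to the sequence (V). For $Y$ indecomposable, the number $[Y,A'\oplus X]-[Y,M]$ is the dimension of an $\operatorname{End}Y$-module. So it equals $a_Y\dim(\operatorname{End}Y/\operatorname{rad}\operatorname{End}Y)$ for an integer $a_Y\ge0$.

By Lemma 6, $a_Y=0$ unless $\operatorname{rad}^{l-1}(Y,X)\ne\operatorname{Hom}(Y,X)$. In the latter case, a path of fewer than $l-1$ irreducible maps leads from $Y$ to a summand of $X$. This happens for only finitely many $Y$. All of them are regular, since $X$ is regular by Lemma 2(c).

Let $\mu Y$ be the middle term of the Auslander-Reiten sequence ending in $Y$. The two modules
$$A'\oplus X\oplus\bigoplus_Y(\mu Y)^{a_Y}\qquad\text{and}\qquad M\oplus\bigoplus_Y(Y\oplus\tau Y)^{a_Y}$$
give the same value under $[Y',-]$, for every module $Y'$. By Auslander's theorem (see [Bo]), they are isomorphic.

Extend the quasi-length additively to all regular modules. It takes the same value on $\mu Y$ and on $Y\oplus\tau Y$. Hence $M$ and $A'\oplus X$ have the same quasi-length. But $A'$ and $X$ are non-zero regular modules, whereas $M$ has quasi-length $1$. This contradiction shows that $l=1$. $\square$

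## 6. Orbits and components (Proof of Theorem 3 and Theorem 4).

By Lemma 2(c), the functors $\sigma^{\pm1}$ take quasi-simple limits to quasi-simple limits. They preserve endomorphism rings and commute with $S\mapsto S[l]$. Consequently, *for any regular indecomposable module $M$, the initial modules of $\sigma^tM$ are the modules $\sigma^tN$, with $N$ an initial module of $M$.*

For a regular indecomposable graded module $N$, put
$$u_N=r_0(N)-\iota(N),\qquad v_N=r_0(N)+\iota(N)-b(N)-1,\qquad w_N=r_0(N).$$
In terms of $(u,v,w)=(u_N,v_N,w_N)$, Ringel's theorem says that
$$w\ge1,\qquad w-1\le u+v\le2w-1,\tag{VI}$$
and that $\sigma^tN$ is
$$\begin{cases}\text{a sink module of radius }u-t&\text{if }u-t\ge w,\\ \text{a source module of radius }v+t&\text{if }v+t\ge w,\\ \text{a flow module of radius }w-1&\text{otherwise.}\end{cases}\tag{VII}$$
In all cases, the radius is $\max(u-t,\ v+t,\ w-1)$.

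Proof of Theorem 3. Let $N$ run through the initial modules of $M$. Their radii are bounded by $\dim M$, so we may define
$$u=\max u_N,\qquad v=\max v_N,\qquad w=\max\Big(\max w_N,\ \Big\lceil\frac{u+v+1}2\Big\rceil\Big).$$
We show that these numbers satisfy (VI), and that (VII) holds for $\sigma^tM$.

Clearly $w\ge1$ and $u+v\le2w-1$. If $w=w_N$ for some $N$, then $u+v\ge u_N+v_N\ge w-1$. If not, then $u+v\ge2w-2\ge w-1$. This proves (VI).

Suppose that $u-t\ge w$. Then $v+t\le w-1$ by (VI). So every $\sigma^tN$ has radius at most $u-t$, with equality precisely when $u_N=u$. In the case of equality, $u_N-t\ge w_N$, and $\sigma^tN$ is a sink module. Thus $\sigma^tM$ is a sink module of radius $u-t$. The case $v+t\ge w$ is symmetric.

Now suppose that $u-t<w$ and $v+t<w$. Then every $\sigma^tN$ has radius at most $w-1$. If $w=w_N$ for some $N$, then this $\sigma^tN$ is a flow module of radius $w-1$. If not, then $u+v\ge2w-2$, and hence
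$$u-t=v+t=w-1\ge w_N\qquad\text{for all }N.$$
So a sink module and a source module of radius $w-1$ both occur among the $\sigma^tN$. In either case, $\sigma^tM$ is a flow module of radius $w-1$.

Theorem 3 follows, with
$$r_0(M)=w,\qquad b(M)=2w-1-u-v,\qquad \iota(M)=w-u.\qquad\square$$

Proof of Theorem 4. Let $M$ be quasi-simple and $N$ an initial module of $M$. By (IV), passing from $N$ to $N[l]$ adds $(0,\ 2(l-1),\ l-1)$ to $(u_N,v_N,w_N)$. The definition of $(u,v,w)$ shows that passing from $M$ to $M[l]$ has the same effect. Thus (IV) holds also for $M$. Therefore the module $\tau^iM[l]$ has
$$\iota=\iota(M)+2i+l-1,\qquad r_0=r_0(M)+l-1,\qquad b=b(M).$$

The irreducible maps in the component go from $\tau^iM[l+1]$ to $\tau^iM[l]$, and from $\tau^{i+1}M[l]$ to $\tau^iM[l+1]$. Both kinds lower the index by $1$.

The two summands of a decomposable middle term are $\tau^{i+1}M[l-1]$ and $\tau^iM[l+1]$. They have the same $\iota$ and the same $b$, and their values of $r_0$ differ by $2$. Now apply Theorem 3. $\square$

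## 7. Examples, a warning and three remarks.

**Examples.** An indecomposable graded module with dimension vector $(1,1)$ is supported on an edge, so it is a flow module of radius $0$. Hence every indecomposable module with this dimension vector has $(r_0,b,\iota)=(1,1,1)$.

An indecomposable graded module $N$ with dimension vector $(2,2)$ is supported on a path of length $3$. The supports of $\sigma N$ and $\sigma^{-1}N$ contain paths of length $4$, so $N$ is the only flow module in its orbit. Hence every indecomposable module with dimension vector $(2,2)$, whether it can be graded or not, has $(r_0,b,\iota)=(2,1,1)$.

**Warning.** Initial modules are not unique. A module with dimension vector $(1,1)$ and all $x_i\ne0$ has $n$ non-isomorphic ones, since any $\alpha_i$ can be made the largest generator. For this reason we attach no center to an ungraded module. Once an initial module $N$ of $M$ is chosen, the modules $\sigma^tN$ are initial modules along the whole orbit, and their centers follow the center path of [R3].

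**Remark 1.** The invariants give bounds for the equal kernels and equal images properties studied in [Wo] and [Bi]. *Let $M$ be regular and indecomposable. Every non-trivial linear combination of $x_1,\dots,x_n$ is injective on $M$ if $\iota(M)\le b(M)-r_0(M)-1$, and surjective if $\iota(M)\ge r_0(M)+2$.*

The first inequality means that $v\le-2$. Let $N$ be an initial module, and suppose that some $x_i$ annihilates a non-zero homogeneous vector of $N_1$. Then $\sigma N$ has an indecomposable graded submodule $B$ with dimension vector $(1,1)$. Since $\sigma$ is left exact, $\sigma^tB\subseteq\sigma^{t+1}N$. Comparing radii for large $t$ gives $t\le v_N+t+1$, a contradiction. Thus all $x_i$ are injective on $N$. Dually, the second inequality implies that they are all surjective on $N$.

Given $\sum\lambda_ix_i\ne0$ as a formal combination, let $\alpha_j$ be the largest generator with $\lambda_j\ne0$. Multiply the degrees in $M_1$ on the right by $\alpha_j$. The combination is then a filtered map whose associated graded map is $\lambda_jx_j$. The claim follows from (2.5).

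**Remark 2.** Like the notion of a grading, our definition refers to the given arrows. For $k$ algebraically closed, there is a variant which is invariant under the linear substitutions $M\mapsto M^g$ of the arrows, with $g\in\mathrm{GL}_n$.

Let $\Gamma(M)$ be the closed subgroup of all $g$ with $M^g\cong M$, and let $T$ be the diagonal torus. In the definition of radius and type, use the initial modules of all those $M^g$ for which $\dim(\Gamma(M^g)\cap T)$ is maximal. We have $M^g[l]\cong M[l]^g$, and $\sigma(M^g)\cong(\sigma M)^{g'}$, where $g'$ is the inverse transpose of $g$. So section 6 applies unchanged.

If $M$ is graded, then $T\subseteq\Gamma(M)$. Since the maximal tori of $\Gamma(M)$ are conjugate, the modules $M^g$ in question arise from $M$ by permuting and rescaling the arrows. Hence this variant also extends Ringel's invariants.

**Remark 3.** The proof of Theorem 1 does not use the shape of the quiver. With $G$ the free group on the arrows, it applies to any finite quiver without oriented cycles.
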